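\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fx}{\mathfrak x}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Submaximal log Fano manifolds]{Submaximal log Fano manifolds are one step from generalized Bott towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
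We describe log Fano manifolds of dimension $n$ whose boundary consists of $n-1$ components with a common point. Up to split projective bundles, each is a generalized Bott tower, a blow-up or a flip of one, or a hypersurface in one. We also extend the theorem of Loginov and Moraga on $n$ components to singular pairs. Both results hold in every characteristic.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ground field $\kk$ is algebraically closed, of any characteristic. A \emph{log Fano manifold} is a pair $(X,\Delta)$ where $X$ is smooth and projective, $\Delta$ is a reduced simple normal crossing divisor, and $-(K_X+\Delta)$ is ample. Put $n=\dim X$. In characteristic $0$ these pairs were classified by Maeda for $n\le3$ \cite{Ma}, and by Fujita when the index is large \cite{Fu}. In that characteristic the components of $\Delta$ always have a common point \cite{Fu,Lo}, so there are at most $n$ of them. Loginov and Moraga \cite{LM} proved, also in characteristic $0$, that if there are $n$, then the pair is toric and $X$ is a \emph{generalized Bott tower}: it is built from a point by repeatedly projectivizing sums of line bundles. They noted that a quadric with $n-1$ hyperplane sections violates this conclusion.

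Call a log Fano manifold \emph{submaximal} if $\Delta$ has $n-1$ components and they have a common point. The second condition is automatic in characteristic $0$. Our main result describes these pairs in all dimensions.

\begin{theorem}\label{main}
Let $(X,\Delta)$ be a submaximal log Fano manifold. Then there is a sequence $X=X_r\to\dots\to X_0=W$, $r\ge0$, of projectivizations of split vector bundles, where $W$ is isomorphic to a stratum of $(X,\Delta)$ and is one of the following:
\begin{enumerate}
\item a generalized Bott tower;
\item the blow-up of a generalized Bott tower along a smooth subvariety;
\item a standard toric flip of a generalized Bott tower;
\item a hypersurface in a generalized Bott tower, whose equation in Cox coordinates is congruent to $z_1z_2-z_3^2$ or to $z_1z_2-z_3z_4$ modulo the coordinates that cut out the boundary.
\end{enumerate}
In particular, $X$ is rational.
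\end{theorem}

Here a \emph{standard flip} blows up a $\PP^d$-bundle whose normal bundle is a sum of copies of $\OO(-1)$ on each fiber, and then contracts the exceptional divisor along these spaces $\PP^d$.

All four cases occur. Flips cannot be traded for a bounded number of exceptional steps in the tower. For each $n\ge5$, Example~\ref{ex-flip} gives a submaximal pair of Picard number $n-1$ such that no sequence of contractions starting at $X$ contains more than two projective bundles. Rationality fails for $n-2$ components, as a complex cubic threefold with a hyperplane section shows \cite{CG}. We do not treat that range.

Our second result removes the characteristic and the smoothness from the theorem of \cite{LM}. The pair is not even assumed to be log canonical.

\begin{theorem}\label{maximal}
Let $X$ be a normal projective variety of dimension $n\geq1$, and let $\Delta$ be an effective $\QQ$-divisor such that $L=-(K_X+\Delta)$ is ample. Suppose that near a smooth point $o$ we have $\Delta=D_1+\dots+D_n$, where the prime divisors $D_i$ are smooth at $o$ and meet transversally there. Let $\ell_i$ be the component through $o$ of $\bigcap_{j\ne i}D_j$. Assume that for every $i$:
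\begin{enumerate}
\item $L\cdot\ell_i\ge1$;
\item $D_1,\dots,D_n$ are $\QQ$-Cartier along $\ell_i$.
\end{enumerate}
Then $X$ is a generalized Bott tower, $\Delta=D_1+\dots+D_n$, and the pair is toric.
\end{theorem}

Both assumptions hold if $X$ is $\QQ$-factorial and $K_X+\Delta$ is Cartier. They are necessary for the conclusion, and neither can be dropped, see Example~\ref{ex-sharp}.

\section{Sketch of the proof}

The proof in \cite{LM} uses extremal contractions and Kawamata--Viehweg vanishing. We work instead with rings of sections, and restrict them to the minimal stratum $Z$, which is a point or $\PP^1$. The trace of Frobenius shows that the image of the restriction is an explicit toric ring, and that the kernel is generated by the equations of the $D_i$. This use of the trace goes back to the splitting criterion of Mehta and Ramanathan \cite{MR}; see also \cite{Sch}. Theorem~\ref{maximal} follows quickly.

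When $Z\simeq\PP^1$, the role of the stratum lines of \cite{LM} is played by rulings of the two-dimensional strata. A Lefschetz argument modeled on \cite{SGA2} (compare \cite[Theorem 4.1]{To}) determines $\Pic X$ and shows that the Cox ring has at most one relation. In Sections~\ref{sec-poly} and~\ref{sec-rel} we use the smoothness of $X$ to constrain the degrees of the generators, and read off the geometry from them.

\section{Preliminaries}

\subsection{Section rings}
See \cite{ADHL} for what follows. Let $\Lambda\subset\Cl X$ be a lattice containing a multiple of an ample class $L$, and suppose that $R=\bigoplus_{M\in\Lambda}H^0(X,M)$ is finitely generated. Then $R$ is a domain of dimension $n+\operatorname{rk}\Lambda$. The torus $T$ with character group $\Lambda$ acts on $\overline X=\Spec R$. We identify integral linear forms on $\Lambda$ with one-parameter subgroups of $T$.

Fix homogeneous generators of $R$. A point is \emph{$M$-semistable} if $M$ lies in the cone spanned by the degrees of the generators not vanishing there. The variety $X$ is the quotient of the $L$-semistable locus $\widehat X$. If $X$ is smooth and $\Lambda=\Pic X$, then $R$ is factorial \cite{EKW} and $\widehat X\to X$ is a $T$-torsor. In that case:
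\begin{enumerate}
\item[(S1)] at each point of $\widehat X$, the degrees of the nonvanishing generators generate $\Lambda$;
\item[(S2)] a nonempty invariant open subset of $\widehat X$ with complete quotient equals $\widehat X$.
\end{enumerate}

\subsection{Generalized Bott towers}
Consider a polynomial ring graded by a lattice with an ordered basis $e_1,\dots,e_m$. We call the grading \emph{triangular} if the variables are divided into nonempty \emph{stages}, a variable of stage $e_j$ having degree in $e_j+\sum_{j'<j}\ZZ e_{j'}$. Let $U$ be the locus where every stage contains a nonzero variable. Then $U/T$ is a generalized Bott tower. A stage with a single variable contributes an isomorphism.

A variable is \emph{ordinary} if its degree has exactly one positive coordinate, and this coordinate is $1$.

\begin{lemma}\label{tower}
Suppose that all variables are ordinary, that each coordinate is positive on some variable, and that a linear form $\xi$ is positive on all the $e_j$ and on the degrees of all variables. Then the grading is triangular when the basis is ordered by $\xi$. Points of $U$ are semistable for every $e_j$, and $U$ is the semistable locus of every class with positive coordinates.
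\end{lemma}

\begin{proof}
Assign each variable to the stage of its positive coordinate. If a variable of stage $e_j$ has negative $e_{j'}$-coordinate, then $\xi(e_{j'})<\xi(e_j)$. Semistability for $e_j$ follows by induction on $j$. Conversely, a monomial whose degree has positive coordinates involves every stage.
\end{proof}

\subsection{Concave functions}
For norms, the next lemma is due to Thurston \cite{Th}. The argument is that of \cite{dlS}.

\begin{lemma}\label{thurston}
Let $t\colon\Lambda_{\mathbb R}\to\mathbb R$ be concave and positively homogeneous, with $t(\Lambda)\subset\ZZ$. Then $t$ is the minimum of finitely many integral linear forms.
\end{lemma}

\begin{proof}
For $M\in\Lambda$, the function $N\mapsto\lim_{a\to\infty}(t(aM+N)-at(M))$ satisfies the same hypotheses, dominates $t$, agrees with $t$ at $M$, and is linear in the direction of $M$. Repeating this operation along a basis gives an integral linear form $\lambda\ge t$ with $\lambda(M)=t(M)$. There are finitely many such forms, since $t(N)\le\lambda(N)\le-t(-N)$.
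\end{proof}

\section{Restriction to the minimal stratum}\label{sec-res}

We treat two settings together.
\begin{enumerate}
\item[(a)] The pair is as in Theorem~\ref{maximal}, $k=n$, and $Z=\{o\}$. We put $\gamma=0$.
\item[(b)] The pair is submaximal with components $D_1,\dots,D_k$, where $k=n-1$, and $Z$ is a component of $\bigcap D_i$. By adjunction $Z\simeq\PP^1$. We put $\gamma(M)=M\cdot Z$.
\end{enumerate}
Let $L=-(K_X+\Delta)$ and $L'=-(K_X+D_1+\dots+D_k)$. In (b) we have $L'=L$ and $\gamma(L)=2$. Let $x_i$ be the section defining $D_i$. The form $\xi(M)=M\cdot L^{n-1}$ is positive on nonzero effective classes.

Let $\Lambda\subset\Cl X$ be a finitely generated subgroup containing $K_X$ and the components of $\Delta$. Let $A_M$ be the image of $H^0(X,M)\to H^0(Z,M|_Z)$. The set $\Gamma=\{M\in\Lambda: A_M\ne0\}$ is a semigroup. Let $\CC\subset\Lambda_{\mathbb R}$ be the closed cone that it spans. Since $L$ is ample, $\Gamma$ generates $\Lambda$. Ample classes are interior to $\CC$, and so is $L'$, because $L'-L\in\CC$. Passing to a finitely generated subsemigroup, we see that
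\begin{equation}\label{deep}
aN+N'\in\Gamma\quad\text{for all }a\gg0,
\end{equation}
whenever $N,N'\in\Lambda$ and $N$ is interior to $\CC$.

\begin{lemma}\label{frob}
Let $M\in\Lambda$.
\begin{enumerate}
\item If $M\in\Gamma$, then $A_M=H^0(Z,M|_Z)$.
\item If $\gamma(M)\ge0$ and $M+L'$ is interior to $\CC$, then $M\in\Gamma$.
\item A section of $M$ vanishing on $Z$ lies in $\sum_ix_iH^0(X,M-D_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $M$, the conclusions concern ranks of maps between global sections of finitely many coherent sheaves, and the hypotheses are witnessed by finitely many sections. Spreading out and passing to a general closed fiber, we may assume that $\operatorname{char}\kk=p>0$.

Let $q$ be a large power of $p$. The trace of the $q$-power Frobenius on the smooth locus \cite[\S1.3]{BK} gives maps
\[
\tau\colon H^0(X,qN+(q-1)L')\to H^0(X,N),\qquad \tau(s)=\Tr\big((x_1\cdots x_k)^{q-1}s\big).
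\]
We have $\tau(r^qs)=r\tau(s)$, and $\tau(x_is)$ is divisible by $x_i$. In local coordinates, the trace replaces each exponent $\alpha$ of a monomial by $(\alpha+1)/q-1$, and kills the monomial if one of these is not an integer. Hence $\tau(s)|_Z=\Tr_Z(s|_Z)$. On $\PP^1$, with homogeneous coordinates $u,v$, a form of degree $2(q-1)$ has nonzero trace exactly when it contains $c=(uv)^{q-1}$. In (a) put $c=1$. Thus a section $s'\in H^0(Z,M|_Z)$ lies in $A_M$ as soon as $cs'^q\in A_{qM+(q-1)L'}$.

(1) We may assume that we are in (b) and $\gamma(M)>0$. Let $s=us_0\in A_M$, where $u$ is a linear form, and let $s'=u's_0$ for another linear form $u'$. Then
\[
cs'^q=s^{q-1}\cdot(v^{q-1}u'^qs_0).
\]
The last factor lies in $A_{M+(q-1)L}$ by Serre vanishing, so $s'\in A_M$. Replacing linear factors one at a time, we obtain all binary forms.

(2) By \eqref{deep}, $qM+(q-1)L'\in\Gamma$. Now apply (1) to this class.

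(3) Let $s$ vanish on $Z$. On a small affine open set meeting $Z$, it lies in the ideal of the $x_i$. So there is a section $g$ of some $aL$, with $g|_Z\ne0$, such that $gs=\sum x_ir_i$ for global sections $r_i$. By \eqref{deep} and (1), there is a section $g'$ of $(q-1)L'-aL$ with $\Tr_Z(gg'|_Z)\ne0$. In (b), take $g'|_Z$ to be $c$ divided by a monomial of $g|_Z$. Then $\tau(gg')$ is a nonzero constant, and $s\,\tau(gg')=\sum\tau(x_ir_ig's^{q-1})$.
\end{proof}

By (2), a torsion class is effective, so $\Lambda$ is a lattice. Define $R$ as above, and let $\fx=(x_1,\dots,x_k)\subset R$. By (3), we have $R/\fx=A:=\bigoplus A_M$.

\begin{proposition}\label{cone}
There are distinct integral linear forms $\lambda_1,\dots,\lambda_m$ on $\Lambda$, with $\lambda_j(L')=1$, such that the following assertions hold. Put $b_{ij}=\lambda_j(D_i)$.
\begin{enumerate}
\item $\Gamma=\{M:\gamma(M)\ge0,\ \lambda_j(M)\ge0\text{ for all }j\}$. Each $\lambda_j$ defines a facet of $\CC$ and is not a multiple of $\gamma$. The map $(\gamma,\lambda_1,\dots,\lambda_m)$ is injective.
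\item $R$ is generated by the $x_i$ and lifts of homogeneous generators of $A$. In particular, it is finitely generated.
\item For every $j$ there is an $i$ with $b_{ij}>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $t(M)=\max\{t:M-tL'\in\CC\}$. If $\gamma(M-\lceil t(M)\rceil L')\ge0$, then Lemma~\ref{frob}(2) gives $M-\lceil t(M)\rceil L'\in\Gamma$, so $t(M)\in\ZZ$. In (a) this applies to all $M$. In (b) we have $t\le\gamma/2$, so it applies whenever $\gamma(M)$ is even. By Lemma~\ref{thurston}, $t$ is the minimum of a finite irredundant set of rational linear forms, each equal to $1$ on $L'$. Let the $\lambda_j$ be those different from $\gamma/2$. They are integral in (b) too. Indeed, $t=\lambda_j\le\gamma/2-1$ at the lattice points deep inside some open cone, and these points generate $\Lambda$.

Lemma~\ref{frob}(2) also gives $\Gamma=\CC\cap\Lambda$. If all the forms vanish on $M$, then $\pm M$ are effective, so $M=0$.

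(2) The ring $A$ is finitely generated by (1) and Lemma~\ref{frob}(1). Use induction on $\xi$.

(3) Let $\mathfrak n\subset R$ be generated by the homogeneous elements with $\lambda_j>0$. The ideal $\mathfrak P=\mathfrak n+\fx$ is prime. Choose a homogeneous $y\notin\fx$ with $\lambda_j(\deg y)=1$. By the description of $A$, there is a homogeneous $f\notin\fx$ with $\lambda_j(\deg f)=0$ such that
\begin{equation}\label{facet}
A[1/f]=A_{\lambda_j=0}[1/f][y].
\end{equation}
If $b_{ij}\le0$ for all $i$, it follows that $\mathfrak n=(y)+\fx\mathfrak n$ in $R[1/f]$. By Nakayama's lemma, $\mathfrak nR_{\mathfrak P}$ is a proper principal ideal. But $\mathfrak n$ contains two sections of some $aL$ without a common component, and these form a regular sequence. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{maximal}}

Let $\Lambda$ be generated by $K_X$ and the components of $\Delta$. Fix $i$ and put $J_i=\{j:b_{ij}>0\}$. By Lemma~\ref{frob}(3), the vanishing orders at $o$ of the nonzero restrictions to $\ell_i$ of sections of $M$ are the integers $d\ge0$ with $M-dD_i\in\Gamma$.

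Take $M=aL+N$, where $N$ is Cartier along $\ell_i$ and $a$ is large and divisible. Then $M\in\Gamma$, and restriction to $\ell_i$ is surjective on sections. By Riemann--Roch on $\ell_i$, the set $J_i$ is nonempty and
\begin{equation}\label{degree}
\Big|\min_{j\in J_i}\frac{\lambda_j(aL+N)}{b_{ij}}-(aL+N)\cdot\ell_i\Big|\le p_a(\ell_i)+1 .
\end{equation}
Letting $a\to\infty$ gives $\min_{j\in J_i}\lambda_j(L)/b_{ij}=L\cdot\ell_i\ge1$. Since $\lambda_j(L)\le\lambda_j(L')=1$, we get $b_{ij}=\lambda_j(L)=1$ for all $j\in J_i$. The components of $\Delta-\sum D_i\sim_\QQ L'-L$ lie in $\Gamma$, so these $\lambda_j$ vanish on them.

Applying \eqref{degree} to large multiples of $\pm N$ shows that $\lambda_j(N)=N\cdot\ell_i$ for every $j\in J_i$. By assumption (2), this holds for $N=D_1,\dots,D_n$. Thus the forms $\lambda_j$, $j\in J_i$, agree on a spanning set of $\Lambda_\QQ$, and $|J_i|=1$.

Embed $\Lambda$ in $\ZZ^m$ by the $\lambda_j$. We have shown that every $x_i$ is ordinary. The form $\xi$ is positive on $\CC\setminus0$, so it is a combination of the $\lambda_j$ with positive coefficients. By Proposition~\ref{cone}(3) and Lemma~\ref{tower}, the degrees of the $x_i$ are triangular. Hence $\Lambda=\ZZ^m$ and $A=\kk[y_1,\dots,y_m]$ with $\deg y_j=e_j$. The domain $R$ has dimension $n+m$ and has $n+m$ generators, so it is a polynomial ring.

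Finally, $L=L'=(1,\dots,1)$. Therefore $\Delta=\sum D_i$, and by Lemma~\ref{tower} the variety $X$ is a generalized Bott tower on which the $D_i$ are invariant. \qed

\begin{example}\label{ex-sharp}
On $\PP(1,1,2)$ with coordinates $y,x_1,x_2$, the divisor $\{x_1x_2=0\}$ satisfies every hypothesis except (1).

Next, let $X=\{x_1x_2x_3=x_4Q(x_0,\dots,x_4)\}\subset\PP^4$ with $Q$ a general quadric, and let $\Delta=\{x_4=0\}$. This is a union of three planes through $o=(1:0:0:0:0)$, and $L=\OO(1)$. Every hypothesis except (2) holds, but $X$ has six nodes. It is not even toric, since $h^0(L)=5$ allows at most five fixed points.
\end{example}

\section{The Cox ring of a submaximal pair}\label{sec-cox}

From now on we are in setting (b). By Lemma~\ref{frob}(2), a numerically trivial line bundle is effective, hence trivial. So $\Pic X$ is a lattice, and we take $\Lambda=\Pic X$. By Lemma~\ref{frob}(3), $Z=\bigcap D_i$.

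The surjection $A[x_1,\dots,x_k]\to\operatorname{gr}_\fx R$ is an isomorphism over $\widehat X$, and its source is a domain. So it is an isomorphism. Put $R_i=R/(x_{i'}:i'\ne i)$, and let $S_i\supset Z$ be the two-dimensional stratum cut out by these $x_{i'}$. Then $a_i:=\gamma(D_i)$ is the self-intersection of $Z$ on $S_i$.

\subsection{Rulings}

\begin{lemma}\label{plane}
Let $\Pi\simeq\mathbb A^2\subset\overline X$ be a plane on which $\lambda_j$ acts with weights $(1,b)$, $b\ge1$. Suppose that $\Pi\cap\widehat X$ is nonempty and is not mapped to a point of $X$. Then $b=1$, $\Pi\setminus0\subset\widehat X$, and the image of $\Pi\setminus0$ is a curve of class $\lambda_j$.
\end{lemma}

\begin{proof}
Sections of $aL$ restrict to weighted forms of degree $a$. So the induced nonconstant morphism $\PP^1\simeq\PP(1,b)\to X$ has $L$-degree at most $1/b$, with equality only if these forms have no common zero outside the origin. Since $L$ is ample and Cartier, $b=1$ and equality holds. The pullback of the torsor $\widehat X$ is then induced from $\Pi\setminus0\to\PP^1$ by $\lambda_j$, which gives the class.
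\end{proof}

\begin{lemma}\label{surf}
\begin{enumerate}
\item Either $a_i\le2$, or $a_i=4$. In the latter case $S_i\simeq\PP^2$, $Z$ is a conic, and $\gamma$ takes even values.
\item If $b_{ij}>0$, then $b_{ij}=1$. Moreover, $a_i\le1$ unless $\gamma-\lambda_j\ge0$ on $\CC$.
\item If $b_{ij}=b_{ij'}=1$ with $j\ne j'$, then $Z$ is the diagonal of $S_i\simeq\PP^1\times\PP^1$, the rulings have classes $\lambda_j,\lambda_{j'}$, and $\gamma=\lambda_j+\lambda_{j'}$. No third $b_{ij''}$ is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $K_{S_i}+L|_{S_i}=-Z$ is not nef, $S_i$ has an extremal ray of length at least $2$ that is positive on $Z$. So either $Z$ is a line or a conic in $\PP^2$, or it is a section of a Hirzebruch surface. In the second case, ampleness of $L$ gives $Z^2\le1$ unless $Z$ is the diagonal of $\PP^1\times\PP^1$ (cf.\ \cite[\S3]{Ma}). This proves (1).

Let $b_{ij}>0$. Then $R_i$ and $A$ have the same part of $\lambda_j$-degree zero, and \eqref{facet} gives $R_i[1/f]=A_{\lambda_j=0}[1/f][y,x_i]$. Apply Lemma~\ref{plane} to a general plane with coordinates $y,x_i$. We get $b_{ij}=1$ and a covering family of curves on $S_i$ of class $\lambda_j$. They have degree $1$ on $Z$ and anticanonical degree $2$, so they are fibers of a ruling with section $Z$. If $Z$ is the diagonal, the other ruling has class $\gamma-\lambda_j$, which is therefore nonnegative on $\Gamma$. This proves (2) and (3).
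\end{proof}

\subsection{The Picard group}
Embed $\Lambda$ in $\ZZ\oplus\ZZ^m$ by $(\gamma,\lambda_1,\dots,\lambda_m)$. If $\gamma$ is a sum of two of the $\lambda_j$, say $\gamma=\lambda_1+\lambda_2$, put $\Lambda'=\{(a,b):a=b_1+b_2\}$. Otherwise put $\Lambda'=\gamma(\Lambda)\oplus\ZZ^m$.

\begin{proposition}\label{lefschetz}
We have $\Lambda=\Lambda'$.
\end{proposition}

\begin{proof}
Grade $\kk[u,v,t_1,\dots,t_m]$ by $\deg u=\deg v=(1,0)$ and $\deg t_j=(0,e_j)$. Then $A$ is the subring with degrees in $\Lambda$. It is a normal toric ring whose invariant prime divisors correspond to $u,v,t_1,\dots,t_m$. Hence $\Cl A=(\ZZ\oplus\ZZ^m)/\Lambda$. By \cite[Theorem 6.3.5]{BH}, $A$ is Cohen--Macaulay and $\omega_A$ is generated by $uv\prod t_j$, in degree $L$.

Fix $\kappa\in\Lambda'/\Lambda$. Let $\Sigma\subset\Spec A$ be the locus where $\kappa$ is not Cartier, let $U$ be its complement, and let $\LL$ be a $T$-linearized line bundle on $U$ of class $\kappa$. We will extend $\LL$ formally to $\overline X$ and then use that $R$ is factorial.

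\emph{Step 1: local cohomology.}
Let $\Omega=\sum\ZZ_{\ge0}D_i$. For a homogeneous prime $\fq\subset A$, let $F(\fq)$ be the set of those forms among $\gamma,\lambda_1,\dots,\lambda_m$ that vanish on the degrees of all homogeneous elements outside $\fq$. Call $\fq$ \emph{active} if some $w\in\Omega$ satisfies $\mu(w)>0$ for all $\mu\in F(\fq)$. A homogeneous prime containing an inactive prime is inactive.

Let $\fq$ have height $h$, and let $\mu\in F(\fq)$. We denote homogeneous localization by the subscript $(\fq)$. The module $H^h_\fq((\omega_A)_{(\fq)})$ is an essential extension of $(\omega_{A/\fq})_{(\fq)}$, which has $\mu$-degree $0$. Since $\mu\ge0$ on $A_{(\fq)}$, the module $H^h_\fq(A_{(\fq)})$ has $\mu$-degrees at most $-\mu(L)<0$. For an effective $T$-invariant divisor $D$, it surjects onto $H^h_\fq(A(D)_{(\fq)})$. Therefore
\begin{equation}\label{vanish}
H^h_\fq(A(D)_{(\fq)})_{-w}=0\quad\text{for $\fq$ inactive and }w\in\Omega.
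\end{equation}
If $A(D)$ is Cohen--Macaulay, then $H^\bullet_\Sigma(A(D))$ is computed by the graded Cousin complex with supports in $\Sigma$. Its $h$-th term is the sum of the modules $H^h_\fq(A(D)_{(\fq)})$ over the homogeneous primes $\fq\in\Sigma$ of height $h$.

\emph{Step 2: active components.}
Let $\fq$ be an active generic point of $\Sigma$ of height at most $3$. We claim that it has height $3$, and that for some $i$ one of the following holds:
\begin{enumerate}
\item[($\alpha$)] $F(\fq)=\{\gamma,\lambda_1,\lambda_2\}$ and $b_{i1}=b_{i2}=1$;
\item[($\beta$)] $F(\fq)=\{\gamma,\lambda_j\}$, $(a_i,b_{ij})=(4,0)$, and $(\gamma,\lambda_j)$ maps $\Lambda$ onto $\{(a,b):a\equiv2b\bmod4\}$.
\end{enumerate}

The prime $\fq$ is invariant under $T\times\mathrm{SL}_2$, and a nonzero invariant subspace of $A_M$ has no base points on $Z$. So $\fq=\bigoplus_{M\notin\Phi}A_M$ for a face $\Phi$ of $\CC$. Its height is $\operatorname{codim}\Phi+1$ if $\gamma\in F(\fq)$, and $\operatorname{codim}\Phi$ otherwise. The group $\Cl A_\fq$ is the cokernel of $\Lambda\to\ZZ^{F(\fq)}$.

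Put $J=\{j:\lambda_j\in F(\fq)\}$. Say that $J$ \emph{overlaps} if $b_{ij}=b_{ij'}=1$ for some $i$ and distinct $j,j'\in J$. If $J$ does not overlap, then $\Lambda\to\ZZ^J$ is onto. Indeed, activity gives an $i$ with $\sum_{j\in J}b_{ij}>0$. This $D_i$ maps to a standard basis vector, and we remove that index from $J$ and repeat.

If $\gamma\notin F(\fq)$, then $J$ does not overlap by Lemma~\ref{surf}(3), so $\Cl A_\fq=0$. If $F(\fq)=\{\gamma\}$, then $\kappa$ is Cartier at $\fq$ by the definition of $\Lambda'$. Hence $\gamma\in F(\fq)$, the face $\Phi$ has codimension $2$, and $|J|\in\{1,2\}$.

Let $J=\{j,j'\}$. Then $\gamma=\nu\lambda_j+\nu'\lambda_{j'}$ with $\nu,\nu'>0$ and $\nu+\nu'=2$. We have $\nu=\nu'=1$, by Lemma~\ref{surf}(3) if $J$ overlaps and by surjectivity otherwise. So $J=\{1,2\}$. Without an overlap, $\kappa$ would be Cartier at $\fq$. This gives ($\alpha$).

Let $J=\{j\}$. The image of $\Lambda$ in $\ZZ^2$ has finite index and contains $(2,1)$, so it is $\{a\equiv2b\bmod r\}$. We have $r\ge3$, since $\kappa$ is not Cartier. The form $\gamma-\lambda_j$ takes negative values on $\CC$ near $\Phi$. By Lemma~\ref{surf}, each pair $(a,b)=(a_i,b_{ij})$ therefore has either $b=1$ and $a\le2-r$, or $b\le0$. Combining the congruence with Lemma~\ref{surf}(1), we find:
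\begin{itemize}
\item if $r$ is odd, then $a\ne4$ and $a+b\le0$;
\item if $r\ge6$ is even, then $a+4b\le0$;
\item if $r=4$, then $a+2b\le0$ or $(a,b)=(4,0)$.
\end{itemize}
Activity leaves only ($\beta$).

\emph{Step 3: extending the line bundle.}
Let $U_r\subset\Spec R/\fx^r$ be the open subscheme supported on $U$. Suppose that $\LL$ has been extended to a linearized bundle $\LL_r$ on $U_r$. The obstruction to extending it to $U_{r+1}$ lies in a sum of groups
\[
H^2(U,\OO)_{-w}=H^3_\Sigma(A)_{-w},\qquad w\in\Omega.
\]
By Steps 1 and 2, the second term of the Cousin complex vanishes in degree $-w$, and only primes of type ($\alpha$) or ($\beta$) contribute to the third. It suffices to show that the obstruction vanishes near such a prime.

Invert an element $f\notin\fx$ whose degree is in the relative interior of $\Phi$. Comparing the filtrations by powers of $x_i$ shows that
\[
R_i[1/f]=\bigoplus_{M:\ \lambda_j(M)\ge0\text{ for }j\in J}H^0(S_i,M|_{S_i}).
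\]
The spectrum of this ring is the product of a torus with a quotient $\mathbb A^4/\mu_d$. The weights are $(1,1,-1,-1)$ in case ($\alpha$). In case ($\beta$), $d=2$ and all weights are $1$. The class $\kappa$ is given by a character of $\mu_d$. So $\LL$ extends to the complement $U'$ of the vertex locus, which has codimension $4$.

Since $H^2(U',\OO)=0$, this bundle extends to all infinitesimal neighborhoods of $U'$ in $\overline X$. Thus the restriction of $\LL$ to $U_f=U\cap\{f\ne0\}$ extends to all orders. These extensions are unique, because the complement of $U_f$ in $\Spec A[1/f]$ has codimension $3$, so that $H^1(U_f,\OO)=0$. Hence the obstruction vanishes on $U_f$. We obtain a compatible system $(\LL_r)$.

\emph{Step 4: extending sections.}
Assume that $\kappa$ is torsion or that $\operatorname{codim}\Sigma\ge3$. We show that $\LL$ is generated by homogeneous sections that extend compatibly to all $\LL_r$. The same proof applies to $\LL^{-1}$.

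Let $\kappa$ be torsion, and let $D$ be the divisor of a homogeneous section. The module $A(D)$ is a direct summand of a normal toric ring finite over $A$, so it is Cohen--Macaulay. The obstructions lie in the groups $H^2_\Sigma(A(D))_{-w}$, which vanish by \eqref{vanish} and Step 2.

Let $\operatorname{codim}\Sigma\ge3$. Then $N=H^1(U,\LL)$ is a finitely generated $A$-module supported on $\Sigma$ \cite[VIII.2.3]{SGA2}. The images of the obstruction maps $\delta_r\colon H^0(\LL_r)\to N\otimes\kk[x]_r$ form a graded submodule of $N[x]$. It is generated in degrees at most some $r_0$. For $r>r_0$ and $s\in H^0(\LL_r)$, we can therefore write $\delta_r(s)=\sum x^\alpha\delta_{r_0}(s_\alpha)$ with $|\alpha|=r-r_0$. Then $s-\sum x^\alpha s_\alpha$ extends one step further. These corrections converge and can be chosen homogeneous. So a section of $\LL$ that extends to $\LL_{r_0+1}$ extends to all orders. This applies to $g^{r_0}s$ for any homogeneous section $s$ of $\LL$ and any homogeneous $g$ annihilating $N$. Such products generate $\LL$.

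\emph{Step 5: conclusion.}
Under the assumption of Step 4, choose homogeneous formal sections $s$ of $\LL$ and $s'_1,\dots,s'_d$ of $\LL^{-1}$, such that $s|_U\ne0$ and the $s'_a$ generate. We have $H^0(U_r,\OO)=R/\fx^r$, and $\fx^r$ vanishes in any given degree for large $r$. So the products $ss'_a$ are elements of $R$. Let $g$ be their greatest common divisor.

Let $\mathfrak P\subset R$ be the preimage of a height one prime of $A$. In the completion of $R_{\mathfrak P}$ the products generate the principal ideal $(s)$. By faithful flatness they generate a principal ideal of $R_{\mathfrak P}$, which must be $(g)$. Hence $g$ and $s$ have the same divisor on $\Spec A$, and $\kappa=0$.

For arbitrary $\kappa$, some positive multiple is Cartier in codimension $2$, because $A$ is toric. That multiple is zero by what we have proved. So $\kappa$ is torsion, and then $\kappa=0$.
\end{proof}

\begin{corollary}\label{types}
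The ring $R$ is generated by the $x_i$, elements $y_j$ of degrees $Y_j$, and elements $z_a$, in one of the following ways.
\begin{enumerate}
\item[I.] $\Lambda$ has basis $H,(Y_j)$, and $L=2H+\sum Y_j$. The elements $z_1,z_2$ have degree $H$. There is no relation.
\item[II.] $\Lambda$ has basis $H,(Y_j)$, and $L=H+\sum Y_j$. The elements $z_1,z_2,z_3$ have degree $H$. There is one relation $g\equiv z_1z_2-z_3^2\bmod(x_1,\dots,x_k)$.
\item[III.] $\Lambda$ has basis $H_1,H_2,(Y_j)$, and $L=H_1+H_2+\sum Y_j$. The elements $z_1,z_3$ have degree $H_1$, and $z_2,z_4$ have degree $H_2$. There is one relation $g\equiv z_1z_2-z_3z_4\bmod(x_1,\dots,x_k)$.
\end{enumerate}
A generator that is not ordinary has degree $H+Y_{j_0}-\sum_{j\ne j_0}p_jY_j$ in type \textup{I}, and $\deg g-\sum p_jY_j$ in types \textup{II} and \textup{III}, where all $p_j\ge0$.
\end{corollary}

\begin{proof}
The three types correspond to the three possibilities for $\Lambda'$. The presentations follow from Proposition~\ref{cone}(2) by counting dimensions. Every degree of a generator has a positive coordinate, since $\xi$ is positive on it. The last assertion now follows from Lemma~\ref{surf}, except for a generator $x_i$ in type I with no positive $Y_j$-coordinate. In that case, a point where exactly $x_i$ and the $y_j$ are nonzero is semistable, so $a_i=1$ by (S1).
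\end{proof}

We call the generators that are not ordinary \emph{exceptional}. The \emph{block} of $Y_j$ consists of the generators with $Y_j$-coordinate $1$. It contains $y_j$ and, by Proposition~\ref{cone}(3), some $x_i$. We perturb $\xi$ so that it takes distinct values on the basis and remains positive on the degrees of all generators.

\begin{lemma}\label{peel}
If no generator has negative $Y_j$-coordinate, then $X$ is the projectivization of a split vector bundle over the stratum $W$ cut out by the $x_i$ in the block of $Y_j$.
\end{lemma}

\begin{proof}
The relation, if any, does not involve this block. So $\overline X=\overline X'\times\mathbb A^{d+1}$, where $\lambda_j$ acts by scalars on the second factor. The preimage of $W$ in $\widehat X$ is the product of an open set $U'\subset\overline X'$ with the punctured $y_j$-axis. Lemma~\ref{plane}, applied to the planes containing this axis, gives $U'\times(\mathbb A^{d+1}\setminus0)\subset\widehat X$. The quotient of this set is a split projective bundle over $W$. Apply (S2).
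\end{proof}

Call the pair \emph{primitive} if Lemma~\ref{peel} applies to no $j$.

\section{The case of a polynomial Cox ring}\label{sec-poly}

Assume that the pair is primitive of type I and has an exceptional generator $x^+=x_{i_0}$. Write $E=Y_{j_0}$, and in this section let $Y_j$ denote only the remaining vectors. Thus $\deg x^+=H+E-\sum p_jY_j$.

\begin{lemma}\label{edge}
Let $x_i$ lie outside the block of $E$, with $H$-coordinate $a$ and $E$-coordinate $-\beta$. Then $a+\beta\le1$. If equality holds and $x_i$ is in the block of $Y_j$, then $p_j>0$.
\end{lemma}

\begin{proof}
Consider the polytope of those $u\in\mathbb R^k_{\ge0}$ for which $L-\sum u_iD_i$ has nonnegative coordinates. A vertex expresses $L$ as a positive combination of linearly independent degrees of generators. By (S1), these degrees form a basis of $\Lambda$. So every vertex is integral, and exactly $k$ of the defining inequalities are equalities there.

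At the vertex $e_{i_0}$ we have $L-D_{i_0}=H+\sum(1+p_j)Y_j$. An edge leaves it in the direction $e_i+\beta e_{i_0}$ and has lattice length at least $1$. After one step the $H$-coordinate is $1-a-\beta$, so this number is nonnegative. If it is zero, we are at a vertex, and every $Y_j$-coordinate is positive there. For $x_i$ in the block of $Y_j$, this coordinate is $(1+\beta)p_j$.
\end{proof}

In particular, a generator in no block has $E$-coordinate $0$. Also, all exceptional generators lie in the block of $E$. Indeed, one in the block of $Y_j$ would force $p_j>0$, while the lemma with the roles exchanged would force $p_j=0$.

\begin{proposition}\label{poly}
$X$ is a generalized Bott tower, or is obtained from one by a single smooth toric blow-up or standard toric flip.
\end{proposition}

\begin{proof}
Put $G=H+E$. Call a generator a \emph{bridge} if it lies in the block of some $Y_j$ and has negative $E$-coordinate. If there are no bridges, then all generators are ordinary in the basis $H,G,(Y_j)$, and $L=H+G+\sum Y_j$. So Lemma~\ref{tower} applies.

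Suppose that there is a bridge. Let $Y_1$ maximize $\xi$ among the $Y_j$. Then $\xi(Y_1)>\xi(E)$. By primitivity some generator has negative $Y_1$-coordinate, so $\xi(Y_1)<\xi(H)+\xi(E)$. Hence every bridge has $H$-coordinate $0$. By Lemma~\ref{edge}, its $E$-coordinate is $-1$, and
\begin{equation}\label{bridge}
\begin{gathered}
\text{if the block of $Y_j$ contains a bridge,}\\
\text{then every exceptional generator has negative $Y_j$-coordinate.}
\end{gathered}
\end{equation}
We now choose a new basis with a distinguished member $F$. Below, dots stand for nonnegative combinations of the new basis vectors that are not displayed, other than $F$.

\textbf{Case 1:} $\xi(Y_1)<\xi(H)$. Then no generator has negative $H$-coordinate. Take $F=E$ and the basis $F,G,(Y_j)$. Generators in no block have degree $G-F-\cdots$. Exceptional generators have degree $G-\cdots$, and the other members of the block of $E$ have degree $F-\cdots$. Bridges have degree $Y_j-F-\cdots$. The rest have degree $Y_j-\cdots$.

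\textbf{Case 2:} $\xi(Y_1)>\xi(H)$. Then only exceptional generators can have negative $Y_1$-coordinate, and one of them does. A block containing a bridge has $\xi(Y_j)>\xi(E)$. By \eqref{bridge} and the positivity of $\xi$, all bridges lie in the block of $Y_1$, and all exceptional generators have $Y_1$-coordinate $-1$. Take $F=G-Y_1$ and the basis $F,H,G,(Y_j)_{j\ne1}$. Exceptional generators have degree $F-\cdots$, and the other members of the block of $E$ have degree $G-dH-\cdots$ with $d\ge1$. Bridges have degree $H-F-\cdots$, and the other members of the block of $Y_1$ have degree $G-F-\cdots$. The rest have degree $H-\cdots$ or $Y_j-\cdots$.

In both cases all generators are ordinary in the new basis, their $F$-coordinates lie in $\{-1,0,1\}$, and
\[
L=M+(G-F),
\]
where $M$ is the sum of the basis vectors other than $F$. Let $B_\pm$ be the GIT quotients for $M\pm\varepsilon F$, with $0<\varepsilon\ll1$. By Lemma~\ref{tower}, $B_+$ is a generalized Bott tower, and the positive orthant lies in one cone of the GIT fan. So an $M$-semistable point is semistable for every basis vector other than $F$. It is semistable for $M\pm\varepsilon F$ exactly when a generator with $F$-coordinate $\pm1$ is nonzero at it.

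Thus $B_+\dashrightarrow B_-$ is the wall crossing for a one-parameter subgroup with weights $0,\pm1$. It blows up the locus where all generators of weight $-1$ vanish, and then contracts the projective spaces whose coordinates are the generators of weight $1$. This is a standard flip, or only a blow-up if there is one generator of weight $1$.

It remains to show that $X=B_-$. Take a point semistable for $M-\varepsilon F$. Some generator of weight $-1$ and some generator of stage $G$ are nonzero there. Either a generator of stage $G$ and weight $-1$ is nonzero, or a bridge and a generator of stage $G$ and weight $0$ are. In the first situation take that generator, and in the second take the product of the two. Its degree is $G-F$ minus a nonnegative combination of basis vectors other than $F$. In Case~1 this uses \eqref{bridge}. Hence the point is semistable for $G-F$, and so for $L$. Apply (S2).
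\end{proof}

\section{The case of one relation}\label{sec-rel}

Assume that the pair is primitive of type II or III and has an exceptional generator. In type III we may assume that $\xi(H_1)>\xi(H_2)$. In type II put $H_1=H_2=H$. Then $\deg g=H_1+H_2$ in both types.

\begin{lemma}\label{unique}
There is only one exceptional generator. Call it $x^+$, and write $\deg x^+=\deg g-\sum p_jY_j$. The monomial $x^+\prod y_j^{p_j}$ occurs in $g$. If $p_j>0$, then every $x_i$ in the block of $Y_j$ has a negative $H_1$- or $H_2$-coordinate. In particular, $\xi(Y_j)>\xi(H_2)$.
\end{lemma}

\begin{proof}
Set all $y_j$ equal to $1$ and all other ordinary generators equal to $0$. Then $g$ becomes a linear form in the exceptional generators. A nontrivial zero of it would be an $L$-semistable point of $\overline X$ at which the degrees of the nonzero generators lie in $\ZZ\deg g+\sum\ZZ Y_j\ne\Lambda$. This contradicts (S1), and the first two assertions follow.

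Suppose that $p_j>0$ and that some $x_i$ in the block of $Y_j$ has degree in $\sum\ZZ Y_{j'}$. Set $x^+=1$ and $y_{j'}=1$ for $j'\ne j$, and set the remaining generators other than $x_i,y_j$ equal to $0$. Then $g$ becomes a binary form of degree $p_j$ in $x_i,y_j$. A nontrivial zero of it contradicts (S1) in the same way.
\end{proof}

\begin{proposition}\label{rel}
$X$ is as in case \textup{(1)}, \textup{(2)} or \textup{(4)} of Theorem~\ref{main}.
\end{proposition}

\begin{proof}
If all $p_j$ vanish, the relation eliminates $x^+$. Then $X$ is a generalized Bott tower by Lemma~\ref{tower}. So assume that some $p_j$ is positive.

\textbf{Case 1:} $\xi(Y_j)<\xi(H_1)$ for all $j$. By Lemma~\ref{unique}, we are in type III. Assigning $x^+$ to the top stage $H_1$ makes the grading of the ambient polynomial ring triangular. Let $U/T$ be the resulting generalized Bott tower. A point of $U$ is semistable for $H_2$ and all $Y_j$, by Lemma~\ref{tower} for the lower stages. A nonzero generator of the top stage then makes it semistable for $H_1+H_2$, hence for $L$. By (S2), $\widehat X=U\cap\overline X$. So $X$ is the hypersurface $g=0$ in this tower.

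\textbf{Case 2:} the maximum of $\xi$ on the basis is attained at some $Y_j$, say $Y_1$. Only $x^+$ can have negative $Y_1$-coordinate, so $p_1>0$ by primitivity. Since $\sum p_j\xi(Y_j)<\xi(H_1)+\xi(H_2)$, Lemma~\ref{unique} gives $\deg x^+=\deg g-Y_1$.

Let $y_1$ and $(x_i)_{i\in I}$ form the block of $Y_1$. The subring of $R$ with $Y_1$-coordinate zero is generated by $w=x^+y_1$, the $w_i=x^+x_i$, and the generators with $Y_1$-coordinate zero. The relation expresses $w$ as a polynomial in the others, so this subring is a polynomial ring. Its variables are ordinary: for the $w_i$ this follows from Lemma~\ref{unique}. By Lemma~\ref{tower}, it defines a generalized Bott tower $B=U/T'$, where $T'$ is the corresponding quotient of $T$.

The elements $(w_i)_{i\in I},w$ form a regular sequence, since the polynomial $w$ contains the monomial $z_1z_2$. Let $C\subset B$ be their zero scheme. Consider the open subset of $\overline X$ lying over $U$ where $(y_1,(x_i)_{i\in I})\ne0$. Its quotient is the blow-up of $B$ along $C$. Its points are semistable for every basis vector, hence for $L$. By (S2), $X$ is this blow-up. The boundary component $\{x^+=0\}$ is a projective bundle over $C$, so $C$ is smooth and irreducible.
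\end{proof}

\section{Proof of Theorem \ref{main}}

The stratum $W$ in Lemma~\ref{peel}, with its induced boundary, is again submaximal. By induction on the dimension, we may assume that the pair is primitive. If all generators are ordinary, apply Lemma~\ref{tower} to the ambient polynomial ring in Corollary~\ref{types}. This gives case (1) in type I, and case (4) in types II and III. Otherwise apply Proposition~\ref{poly} or Proposition~\ref{rel}.

Rationality needs an argument only in case (4). With $\xi(H_1)\ge\xi(H_2)$ as in Section~\ref{sec-rel}, the relation has degree one in $z_1$. So the function field is the degree zero part of the field of rational functions in the remaining generators. It is freely generated by Laurent monomials. \qed

\begin{example}
Let $n\ge3$. A smooth quadric with $n-1$ general hyperplane sections is in case (4). For case (2), blow up $\PP^n$ along a smooth quadric of codimension $2$. Let $\Delta$ consist of the exceptional divisor $E$, the strict transform of the hyperplane containing the center, and $n-3$ general hyperplanes. Then $L=3H-E$ is ample, where $H$ is the hyperplane class.
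\end{example}

\begin{example}\label{ex-flip}
Let $s\ge2$. Take variables with the following degrees, where $1\le j\le s$:
\[
z_1,z_2\colon H,\qquad y_0,x'\colon E,\qquad x^+\colon H+E-\sum Y_j,\qquad y_j\colon Y_j,\qquad x_j\colon Y_j-E .
\]
These are degrees as in Case 1 of Proposition~\ref{poly}. The construction there gives a smooth projective toric variety $X=B_-$ of dimension $n=s+3$ and Picard number $n-1$, on which $H$, $G=H+E$ and the $Y_j$ are semiample. Let $\Delta=\{x^+x'x_1\cdots x_s=0\}$. Then $L=H+G+\sum Y_j$ is ample, and the pair is submaximal.

The basis dual to $H,G,(Y_j)$ is represented by invariant curves with homogeneous coordinates $(z_1:z_2)$, $(y_0:x')$ and $(y_j:x_j)$. For the first, set $x^+=y_1=\dots=y_s=1$. For the others, set $z_1$ and the remaining $y$'s equal to $1$. In each case the variables not mentioned are zero. So $H,G,(Y_j)$ span the nef cone.

Every variable divides a monomial of degree $H$, so $H$ and $G$ are big. Hence every non-birational contraction of $X$ is given by $\sum_{j\in S}Y_j$ for a subset $S\subset\{1,\dots,s\}$. The sections $(y_j:x_jy_0:x_jx')$ map its target finitely onto the variety $V_S\subset(\PP^2)^S$ of tuples lying on a common line through $P=(1:0:0)$. For $\emptyset\ne S\subsetneq S'$, the fiber dimension of $V_{S'}\to V_S$ jumps over $(P,\dots,P)$.

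So in any sequence of contractions starting at $X$, only the first non-birational step and the step onto a point can be projective bundles of positive relative dimension. After one flip, $X$ becomes a generalized Bott tower with $n-1$ stages.
\end{example}

\end{document}
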